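# A short completeness proof for string diagrams of automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The completeness theorem in Piedeleu and Zanasi's *A String Diagrammatic Axiomatisation of Finite-State Automata* is false as stated, and its authors later replaced it with a theorem about a different, inequational calculus. We prove the corrected theorem in full with two short lemmas and one subset construction, without minimisation. We then show that no finite set of sound equations can repair the original calculus. One auxiliary generator and two equations do make it complete for automata.

## 1. Previous work and results

Piedeleu and Zanasi [1] write automata as string diagrams and interpret each diagram $d$ as a relation $⟦d⟧$. Black wires carry languages and red wires carry regular expressions. Their main theorem says that a finite equational theory, KAA, proves $d=e$ exactly when $⟦d⟧=⟦e⟧$.

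**That statement is false, so it cannot be proved as written.** The authors acknowledge the mistake in the journal version [2], and Section 4 gives two refutations.

The best previous result is the corrected theorem of [2]. It drops the red wires, adds four auxiliary "white" generators, and shows that a finite inequational theory, KDA, is complete for the black diagrams, which represent automata. The proof implements Brzozowski's algorithm: it co-determinises, determinises, and uses the uniqueness of the resulting minimal automaton. A related calculus for transducers [3] is also proved complete through determinisation and minimisation.

Fix a nonempty alphabet $\Sigma$. An axiom that mentions a letter has one instance per letter, so all theories below are finite when $\Sigma$ is finite.

**Theorem A (the corrected theorem).** *For black diagrams $d,e$ of any common type, $⟦d⟧\subseteq⟦e⟧$ if and only if $d\le e$ follows from the KDA laws (a)–(e) of Section 2. In particular, $⟦d⟧=⟦e⟧$ if and only if $d=e$ follows from them.*

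Here the proof is what is new. It uses no reversal, no minimisation and no theorem about minimal automata. It also needs no law for copying or deleting a diagram with feedback, and no reduction to one input and one output. The whole argument is Section 3.

The other two results concern the original syntax. I know of no earlier statement of either.

**Theorem B.** *No finite set of sound equations in the syntax of [1] is complete, even for diagrams whose boundary is one black input and one black output.*

**Theorem C.** *There is an extension KAA⁺ of KAA by one generator and two equations with the following property. For all diagrams $d,e$ of [1] of the same type, KAA⁺ proves $d=e$ if and only if $⟦d⟧=⟦e⟧$ over every alphabet containing $\Sigma$. If the diagrams have no red input, or if $\Sigma$ is infinite, equality over $\Sigma$ alone suffices.*

**Credit.** Automaton normal forms, and the use of adjoints to move matrices round loops, come from [1, 2]. Rule (U) below and the lifting of induction to matrices are from Kozen [6]. Connecting equivalent automata by simulations is due to Bloom and Ésik [4], and I use the joint subset construction of Ésik and Maletti [5, §4]. Theorem B adapts the prime-counting argument for regular expressions [7, 8] to diagrams. Theorem C follows Pratt's idea [9] of making induction equational through extra operations. None of these results is assumed. The only imported facts are the standard graphical and matrix calculi recalled next.

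## 2. Diagrams

### Syntax

We work in a free strict symmetric monoidal category with unit $I$. The objects $X$ and $X^{op}$ are wires directed right and left. Composition is juxtaposition, read from left to right, and $1$ denotes an identity. *Black diagrams* are generated by a cup, a cap, and

$$\Delta:X\to X^2,\qquad !:X\to I,\qquad \nabla:X^2\to X,\qquad \eta:I\to X,\qquad a:X\to X\quad(a\in\Sigma).$$

Extend $\Delta,!,\nabla,\eta$ to $X^n$ componentwise. For $M:X^{q+m}\to X^{q+n}$, the diagram $\operatorname{Tr}M$ feeds the first $q$ outputs back to the first $q$ inputs. Put

$$f+g=\Delta(f\otimes g)\nabla,\qquad 0={!}\,\eta,\qquad f^*=\operatorname{Tr}\big(\nabla\Delta(f\otimes1)\big).$$

### Semantics

Following the arrows, a black diagram is a directed graph whose edges are labelled by letters or by the empty word $\varepsilon$. Wires may be subdivided freely. Each boundary point is an *entry* or an *exit*.

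Assign languages $L_i$ to the entries and $K_j$ to the exits. Then $(L,K)\in⟦d⟧$ if this extends to an assignment $Y$ of languages to all vertices such that $Y_p\,w\subseteq Y_q$ for every edge $p\to q$ labelled $w$. This is the relational semantics of [2], written out.

Let $\Lambda_{ij}$ be the set of labels of walks from entry $i$ to exit $j$. Then

$$(L,K)\in⟦d⟧\iff L_i\Lambda_{ij}\subseteq K_j\ \text{ for all }i,j.\tag{W}$$

For necessity, follow a walk. For sufficiency, assign to each inner vertex all words $ww'$ where, for some $i$, $w\in L_i$ and $w'$ labels a walk from $i$ to that vertex.

Taking one $L_i=\{\varepsilon\}$ and the others empty recovers the $\Lambda_{ij}$ from $⟦d⟧$. Thus $⟦d⟧\subseteq⟦e⟧$ exactly when each walk language of $e$ is contained in the corresponding one of $d$.

The four white generators denote the following relations:

| Generator | Relation |
|---|---|
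| $\nabla^\circ:X^2\to X$ | $L_1\cap L_2\subseteq K$ |
| $\Delta^\circ:X\to X^2$ | $L\subseteq K_1\cup K_2$ |
| $\eta^\circ:I\to X$ | $K=\Sigma^*$ |
| $!^\circ:X\to I$ | $L=\varnothing$ |

### Axioms

Inequalities may be applied in any context, and equality means inequality in both directions. Write $f\dashv g$ for the two inequalities $1\le fg$ and $gf\le1$.

- **(a)** The cup and cap satisfy the snake equations.
- **(b)** $(\Delta,!,\nabla,\eta)$ is a commutative and cocommutative bimonoid, and $\Delta\nabla=1$.
- **(c)** For each letter, $a\Delta=\Delta(a\otimes a)$, $\ a\,!={!}$, $\ \nabla a=(a\otimes a)\nabla$ and $\eta a=\eta$.
- **(d)** $1^*=1$ on $X$.
- **(e)** $\nabla^\circ\dashv\Delta\dashv\nabla\dashv\Delta^\circ$ and $\eta^\circ\dashv{!}\dashv\eta\dashv{!^\circ}$.

Axioms (a)–(d) are sound by (W). Each pair in (e) denotes $\{(x,y):\varphi(x)\subseteq y\}$ and $\{(y,x):y\subseteq\varphi(x)\}$ for a monotone map $\varphi$, so it satisfies both inequalities. In order, the six maps are intersection, diagonal, union, the constant $\Sigma^*$, the map to a point, and the constant $\varnothing$.

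### Two standard calculi

*Graphs.* By (a), the category is compact closed, so diagrams with the same nodes and connections are equal [10]. In particular, a morphism can be slid round a feedback loop. Also, each black diagram $X^m\to X^n$ is the trace of a *loop-free* one, meaning one without cups or caps. Bending boundary wires is invertible, both provably and semantically, so we need only consider types $X^m\to X^n$.

*Matrices.* By (b) and (c), the loop-free black generators commute with $\Delta,!,\nabla,\eta$, and hence so do their composites and tensors. Thus $\otimes$ is a biproduct for loop-free black diagrams [11]. These diagrams are therefore matrices whose entries are finite sums of words. Composition is matrix multiplication, and $+$ is entrywise and idempotent. A matrix is *Boolean* if its entries are $0$ or $1$.

We will repeatedly use the identity

$$\operatorname{Tr}\begin{pmatrix}A&B\\C&E\end{pmatrix}=E+CA^*B.\tag{1}$$

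Up to commutativity, the two sides are the same graph. The input is copied to $C$ and $E$. The outputs of $A$ and $C$ are merged and then copied to $A$ and $B$. The outputs of $B$ and $E$ are merged to form the output.

## 3. Proof of Theorem A

**Lemma 1.** *By (a)–(d), every black diagram $d:X^m\to X^n$ equals $uA^*v$, where $A=\sum_a aA_a$ is a finite sum and $u$, $v$ and all $A_a$ are Boolean matrices.*

*Proof.* A diagram without letters is the trace of a Boolean matrix. Remove the traced wires one at a time by (1). At each step the corner entry is $0$ or $1$, and $0^*=1^*=1$ by the unit laws and (d). So the diagram equals a Boolean matrix.

In general, cut the letter occurrences $a_1,\dots,a_k$ out of $d$. What remains is a letter-free diagram $X^{k+m}\to X^{k+n}$. It equals a Boolean matrix $(c\mid v)$, where $c$ has $k$ columns. Define two matrices with $k+m$ columns:

$$A=\big(c\,\operatorname{diag}(a_1,\dots,a_k)\mid0\big),\qquad u=(0\mid1_m).$$

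Then $d=\operatorname{Tr}\begin{pmatrix}A&v\\u&0\end{pmatrix}$. Indeed, the first $k$ feedback wires reconnect the letters, and the last $m$ carry the inputs round to the letter-free part. Now apply (1). ∎

**Lemma 2.** *By (a)–(e), for square matrices $D,A$ and a Boolean matrix $R$,*

$$DR=RA\quad\Longrightarrow\quad D^*R=RA^*.\tag{U}$$

*Proof.* Put

$$M=\begin{pmatrix}D&R\\1&0\end{pmatrix},\qquad N=\begin{pmatrix}A&1\\R&0\end{pmatrix}.$$

The hypothesis gives $M(R\otimes1)=(R\otimes1)N$. By (1), we must show $\operatorname{Tr}M=\operatorname{Tr}N$.

The matrix $R$ is built from $\Delta,!,\nabla,\eta$ and symmetries. Each of these has both adjoints, and adjunctions compose and tensor. Hence $T\dashv R\dashv S$ for some diagrams $T,S$. Sliding $R$ round the loop gives

$$\operatorname{Tr}M\le\operatorname{Tr}\big(M(RS\otimes1)\big)=\operatorname{Tr}\big((R\otimes1)N(S\otimes1)\big)=\operatorname{Tr}\big(N(SR\otimes1)\big)\le\operatorname{Tr}N,$$

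$$\operatorname{Tr}N\le\operatorname{Tr}\big((TR\otimes1)N\big)=\operatorname{Tr}\big((T\otimes1)M(R\otimes1)\big)=\operatorname{Tr}\big((RT\otimes1)M\big)\le\operatorname{Tr}M.\qquad∎$$

**Proposition 3.** *Black diagrams with the same walk languages are provably equal from (a)–(d) and (U).*

*Proof.* Write them as $uA^*v$ and $u'A'^*v'$ by Lemma 1, and restrict attention to the finitely many letters that occur. For a word $w=a_1\cdots a_r$, put $A_w=A_{a_1}\cdots A_{a_r}$. The hypothesis says that

$$uA_wv=u'A'_wv'\quad\text{for every word }w.\tag{2}$$

Let $u_i$ be row $i$ of $u$. Let $P$ be the finite set of all pairs of Boolean row vectors $(u_iA_w,\ u'_iA'_w)$. Define Boolean matrices as follows.

- Row $(s,s')\in P$ of $R$ is $s$, and the same row of $R'$ is $s'$.
- Row $(s,s')\in P$ of $D_a$ has a single $1$, in column $(sA_a,\ s'A'_a)\in P$.
- Row $i$ of $J$ has a single $1$, in column $(u_i,u'_i)\in P$.

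With $D=\sum_a aD_a$, we have

$$JR=u,\qquad JR'=u',\qquad DR=RA,\qquad DR'=R'A',\qquad Rv=R'v'.$$

The first four identities hold by construction, and the last is (2). All five are provable in the matrix calculus. Two uses of (U) now give

$$uA^*v=JRA^*v=JD^*Rv=JD^*R'v'=JR'A'^*v'=u'A'^*v'.\qquad∎$$

Together with soundness and Lemma 2, this proves Theorem A for equalities.

Now suppose $⟦d⟧\subseteq⟦e⟧$. Then $d$ and $d+e$ have the same walk languages, so $d=d+e$. Likewise $0d=0$. Since $1\le0$ by ${!}\dashv\eta$, we get $d\le0d=0$. Therefore $d=d+e\le0+e=e$. This completes the proof of Theorem A. ∎

## 4. Why the original statement fails

### The calculus of [1]

This calculus has no white generators. It has a red object $\mathsf{Red}$, interpreted as the set of regular expressions over $\Sigma$ under syntactic equality. The red generators are copy, discard, $+$, $\cdot$, $*$, $0$, $1$ and the letters.

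An *action* $\mathsf{Red}\otimes X\to X$ denotes $\{((t,L),K):L\,|t|\subseteq K\}$, where $|t|$ is the language of $t$. A black letter abbreviates the action of a red one. As in [2], we concatenate on the right, so that $st$ acts as $s$ followed by $t$.

KAA consists of (a), (b), (d), the deletion of a bare circle, and three further groups of equations.

- **(C)** The actions of $s+t$, $st$, $s^*$, $0$, $1$ equal the corresponding black operations on the actions of $s$ and $t$.
- **(D)** The action commutes with $\Delta,!,\nabla,\eta$, with its red input copied or discarded as needed.
- **(E)** Red copy and discard form a cocommutative comonoid, preserved by every red operation.

Every red wire carries a term in the red inputs, which we treat as variables. Expanding the actions by (C) turns the black part of $d$ into a graph $G(d)$ labelled by letters, variables and $\varepsilon$. For expressions $t=(t_x)$, let $G(d)[t]$ be the result of replacing each $x$-edge by the graph of the action of $t_x$. At red input $t$, the relation $⟦d⟧$ fixes the red outputs and imposes (W) for $G(d)[t]$. This relation is nonempty, so it determines both the red outputs and the walk languages.

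### A first counterexample

KAA remains sound when the alphabet is enlarged. Suppose $\Sigma=\{a_1,\dots,a_n\}$, and let $x$ be the action of a red input. The equation

$$x+(a_1+\dots+a_n)^*=(a_1+\dots+a_n)^*\tag{3}$$

holds over $\Sigma$ but fails when $x$ is a new letter. So KAA does not prove it. Theorem B shows that the failure persists without red inputs.

### Proof of Theorem B

Take a set of sound equations $l=r$ in which every $G(l)$ and $G(r)$ has at most $N\ge1$ edges. This covers every finite set, and also KAA over any alphabet. Fix a letter $a$ and a prime $p>(3N+1)^N$. We show that the sound equation

$$a^*=(a^p)^*(1+a+\dots+a^{p-1})\tag{4}$$

between diagrams $X\to X$ is not derivable.

The *weight* of a walk is its number of letters modulo $p$. An entry–exit pair $(i,j)$ is *bad* if some walk from $i$ to $j$ meets a closed walk of nonzero weight. In that case, walks from $i$ to $j$ take all $p$ weights. The left side of (4) is bad and the right side is not. It therefore suffices to show that rewriting preserves badness.

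**Claim.** *For each axiom $l=r$, read in either direction, and each $t$, a pair $(i,j)$ that is bad in $G(l)[t]$ is bad in $G(r)[t]$.*

*Proof.* Call a variable $x$ bad if the graph of $t_x$ is bad. Consider a closed walk witnessing that $(i,j)$ is bad in $G(l)[t]$.

- If it lies strictly inside one substituted graph, that variable is bad. Join its edge to $i$ and $j$ by simple paths in $G(l)$.
- Otherwise it gives a closed walk in $G(l)$ with a word on each step. Splitting at repeated vertices yields a simple cycle of nonzero weight. Join this cycle to $i$ and $j$ by simple paths.

The joining paths can be taken along edges with nonempty languages. Choose a word on each of their steps. Including the words on the cycle, at most $3N$ words have been chosen.

For bad $x$, put $s_x=t_x$. For every other $x$, let $s_x$ be the sum of the words chosen on $x$-edges. Then $|s_x|\subseteq|t_x|$, and walks from $i$ to $j$ in $G(l)[s]$ take all $p$ weights. By soundness, the same holds in $G(r)[s]$.

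View such a walk as a walk in $G(r)$ with a word on each step. It is also realised in $G(r)[t]$. Suppose $(i,j)$ is not bad there. Then the walk uses no bad variable, and each of its closed subwalks has weight zero. Deleting these leaves a simple path of the same weight. Each edge of $G(r)$ is either absent from this path or carries one of at most $3N$ words. So at most $(3N+1)^N<p$ weights occur, a contradiction. ∎

A rewriting step inside a diagram $X\to X$ replaces a subgraph $G(l)[t]$ by $G(r)[t]$. The red outputs agree by soundness, so the rest of the graph is unchanged. Also by soundness, each passage through the old subgraph can be replaced by a passage through the new one with the same endpoints and label.

Suppose the old graph is bad. If the witnessing closed walk has a vertex outside the subgraph or on its boundary, base it there. Replacing passages, in it and in the walks to and from that vertex, gives a witness in the new graph. Otherwise, an input–output walk meets it during a passage from some $i$ to some $j$. Use the Claim for that passage and replace the others. In both cases the new graph is bad. ∎

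## 5. A purely equational repair

Add one generator $\tau:\mathsf{Red}\otimes X\to X$, with

$$⟦\tau⟧=\{((t,K),L):K\subseteq|t|\text{ and }\varepsilon\in L\}.$$

This relation is closed under shrinking $K$ and enlarging $L$, as the semantics of [1] requires.

Write $\tau_y$ for $\tau$ with red input $y$. For a black diagram $h:X\to X$, possibly containing actions, put $[h\subseteq y]=\operatorname{Tr}(h\,\tau_y)$. This diagram has no black boundary, so it denotes a truth value. By (W), it is true exactly when the walk language of $h$ is contained in $|y|$.

Let KAA⁺ be KAA with the following two equations. Here $x,y,z$ are red inputs, copied or discarded as needed, and a term in a black position stands for its action.

$$[y\subseteq y]=1_I,\tag{T1}$$

$$[\,y+xy+yz\subseteq y\,]\otimes x^*yz^*=[\,y+xy+yz\subseteq y\,]\otimes y.\tag{T2}$$

### Proof of Theorem C

**Soundness.** Equation (T1) is immediate. If the test in (T2) is false, both sides are empty. If it is true, then $|x||y|\subseteq|y|$ and $|y||z|\subseteq|y|$, so $|x^*yz^*|=|y|$. This reasoning holds over every alphabet.

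**Reduction to (U).** By (E), the red fragment is cartesian [11]. Thus the red inputs can be shared as variables throughout a diagram, and axioms can be applied with terms substituted for variables. By (E) and (C), a diagram of [1] is provably determined by its red output terms and a black diagram over $\Sigma$ and the variables.

Given semantically equal $d,e$, substitute for the variables distinct letters that occur in neither diagram. No enlargement of $\Sigma$ is needed if there are no variables or if $\Sigma$ is infinite. The substitution shows that $d$ and $e$ have identical output terms, and that their black diagrams have identical walk languages.

By (D) and (E), axiom (c) holds for the action of every term, including each variable. By Proposition 3, it remains to derive (U).

**Induction for terms.** Since actions satisfy (c), the matrix calculus applies to matrices of terms. These matrices are closed under trace, and hence under star: use (1) and (C) one wire at a time. Write $f\preceq g$ if $f+g=g$ is provable. This is a partial order on term matrices, preserved by sums and products.

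If terms satisfy $xy\preceq y$ and $yz\preceq y$, the test in (T2) rewrites to $[y\subseteq y]$ and disappears by (T1). Taking $x=0$ or $z=0$ gives

$$yz\preceq y\ \Rightarrow\ yz^*=y,\qquad\qquad xy\preceq y\ \Rightarrow\ x^*y=y.\tag{5}$$

**Induction for matrices.** For row vectors $y,z,w$, with $y$ indexed by the traced wires, we claim that

$$(y,z)M\preceq(y,w)\quad\Longrightarrow\quad z\operatorname{Tr}M\preceq w.\tag{6}$$

Wires can be traced one at a time, so it suffices to treat one. With $M$ in the block form of (1), the hypothesis is $yA+zC\preceq y$ and $yB+zE\preceq w$. By (1) and (5),

$$z\operatorname{Tr}M=zE+zCA^*B\preceq zE+yA^*B=zE+yB\preceq w.$$

For any square term matrix $A$, the definition of star and sliding give

$$A^*=\operatorname{Tr}\begin{pmatrix}A&1\\A&1\end{pmatrix}=\operatorname{Tr}\begin{pmatrix}A&A\\1&1\end{pmatrix}.$$

Hence $A^*=1+AA^*=1+A^*A$ by (1). Applying (6) to the first matrix, with $z=w=y$ for each row $y$ of $Y$, shows that $YA\preceq Y$ implies $YA^*\preceq Y$. The mirror argument uses columns, the second matrix and the second rule of (5). It shows that $AY\preceq Y$ implies $A^*Y\preceq Y$.

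**Rule (U).** Suppose $DR=RA$. Then $(D^*R)A=D^*DR\preceq D^*R$, so

$$RA^*\preceq D^*RA^*\preceq D^*R.$$

Similarly $D(RA^*)=RAA^*\preceq RA^*$, so $D^*R\preceq D^*RA^*\preceq RA^*$. This proves (U), and with it Theorem C. ∎

By Theorem B, the extra generator cannot be avoided. By (3), the alphabet condition in Theorem C cannot be dropped for KAA⁺. I do not axiomatise the additional equations that hold for open red inputs only over one fixed finite alphabet.

## References

1. R. Piedeleu and F. Zanasi. A string diagrammatic axiomatisation of finite-state automata. arXiv:2009.14576; FoSSaCS 2021.
2. R. Piedeleu and F. Zanasi. A finite axiomatisation of finite-state automata using string diagrams. *Logical Methods in Computer Science* 19(1:13), 2023.
3. T. Carette, M. de Visme, V. Ducros, V. Lutfalla and E. Moutot. Complete compositional syntax for finite transducers on finite and bi-infinite words. arXiv:2502.06450, 2025.
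4. S. L. Bloom and Z. Ésik. *Iteration Theories*. Springer, 1993.
5. Z. Ésik and A. Maletti. Simulation vs. equivalence. arXiv:1004.2426, 2010.
6. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110(2):366–390, 1994.
7. J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
8. L. Aceto, W. Fokkink and A. Ingólfsdóttir. On a question of A. Salomaa: the equational theory of regular expressions over a singleton alphabet is not finitely based. BRICS report RS-96-36, 1996.
9. V. Pratt. Action logic and pure induction. JELIA 1990.
10. G. M. Kelly and M. L. Laplaza. Coherence for compact closed categories. *Journal of Pure and Applied Algebra* 19:193–213, 1980. See also P. Selinger, A survey of graphical languages for monoidal categories, arXiv:0908.3347.
11. T. Fox. Coalgebras and cartesian categories. *Communications in Algebra* 4(7):665–667, 1976.
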